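\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide,esint,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}
\title[Inelastic soliton collisions]{A short proof of the inelasticity of soliton collisions
for the $5$D energy critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Martel and Merle proved that the focusing energy critical wave equation in dimension five has
solutions which are pure two-solitons as $t\to+\infty$ and which radiate as $t\to-\infty$.
Their theorem covers all soliton parameters, except equal scales with opposite signs.
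We give a short proof of it, with the same lower bound on the radiation.

We use neither a refined approximate solution nor channels of energy. We start from the basic
two-soliton that Martel and Merle had constructed earlier, and integrate the equation against two
explicit test functions. The first one shows how each soliton changes the scale of the other.
The second one, a free wave, shows that this change of scale forces radiation.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
This paper concerns the energy critical wave equation with focusing nonlinearity in five space
dimensions,
\begin{equation}\label{wave}
\partial_t^2u-\Delta u=|u|^{\frac43}u,\qquad (t,x)\in\R\times\R^5,
\end{equation}
which is locally well-posed in $\dot H^1\times L^2$ (see~\cite{KM}). Its ground state is
\[
W(x)=\Big(1+\frac{|x|^2}{15}\Big)^{-\frac32},\qquad -\Delta W=W^{\frac73}.
\]
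For $\bl\in\R^5$ with $|\bl|<1$, let $M_\bl$ be the linear map which multiplies $\bl$ by
$(1-|\bl|^2)^{-1/2}$ and is the identity on $\bl^\perp$, and set $W_\bl(x)=W(M_\bl x)$.
The functions $\pm W_\bl(x-\bl t)$, together with their dilates and translates,
solve~\eqref{wave}. They are called \emph{solitons}.
\smallbreak

In integrable models, solitons come out of a collision without emitting any radiation
(see~\cite{Mi}). For other models, collisions are expected to be inelastic, but few proofs are
known. Martel and Merle obtained such results for the quartic gKdV equation in~\cite{MMa,MMb}.
For~\eqref{wave}, they constructed two-solitons as $t\to+\infty$ in~\cite{MM16}, and then proved
inelasticity in~\cite{MM18}. They have since extended this result to any number of
solitons~\cite{MM25} and combined it with a classification theorem~\cite{MM26}.

These later works rely on the method of~\cite{MM18}, which has four steps. One builds a refined
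approximate solution by solving a sequence of wave and elliptic equations. One computes the
asymptotics in space of its spherical means. One repeats the construction of~\cite{MM16} around
it, to a higher order of precision. Finally, one applies the channels of energy
of~\cite{DKM,KLS}. Our purpose is to prove the main theorem of~\cite{MM18} without any of these
steps.

\begin{theorem}[Martel and Merle~\cite{MM18}]\label{th:1}
Consider two solitons
\[
W_k^\infty(t,x)=\frac{\epsilon_k}{(\lambda_k^\infty)^{\frac32}}\,
W_{\bl_k}\Big(\frac{x-\bl_kt-\mathbf y_k^\infty}{\lambda_k^\infty}\Big),\qquad k=1,2,
\]
where $\epsilon_k=\pm1$, $\lambda_k^\infty>0$, $\mathbf y_k^\infty\in\R^5$, $|\bl_k|<1$ and
$\bl_1\ne\bl_2$. Suppose that
\begin{equation}\label{cond}
\epsilon_1=\epsilon_2\quad\text{or}\quad\lambda_1^\infty\ne\lambda_2^\infty.
\end{equation}
Then \eqref{wave} has a solution $u$ in the energy space with the following properties.
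\begin{enumerate}[label=\emph{(\roman*)}]
\item \emph{Behavior as $t\to+\infty$.}
\begin{equation}\label{future}
\lim_{t\to+\infty}\|\nabla_{t,x}(u-W_1^\infty-W_2^\infty)(t)\|_{L^2}=0.
\end{equation}
\item \emph{Radiation as $t\to-\infty$.} For some $C>0$ and all sufficiently large $A$,
\begin{equation}\label{past}
\liminf_{t\to-\infty}\|\nabla u(t)\|_{L^2(|x|>|t|+A)}\ge CA^{-\frac52}.
\end{equation}
\end{enumerate}
\end{theorem}

As in~\cite{MM18}, the solution is defined on an interval $[T_0,+\infty)$, and \eqref{past} refers
to its unique extension to the exterior of a large cone, which is recalled in \S\ref{s:cauchy}.
The proof gives $C=c_0|\Psi|$, where $c_0>0$ is an absolute constant and
\begin{equation}\label{Psi}
\Psi=\frac{\lambda_1^\infty\lambda_2^\infty}{d^3}
\Big(\epsilon_1\sqrt{\lambda_1^\infty}+\epsilon_2\sqrt{\lambda_2^\infty}\Big),\qquad
d=\bigg(\frac{(1-\bl_1\cdot\bl_2)^2}{(1-|\bl_1|^2)(1-|\bl_2|^2)}-1\bigg)^{\frac12}>0.
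\end{equation}
Condition~\eqref{cond} means that $\Psi\neq0$. For collinear speeds, $\Psi$ is the quantity found
in~\cite{MM18}.

Besides the standard Cauchy theory, we use one earlier result without proof. It is the existence
theorem of~\cite{MM16} for collinear speeds, stated below as Theorem~\ref{th:MM}. It consists of
upper bounds for large positive times, and it says nothing about radiation or about the leading
effect of the interaction. No result of~\cite{MM18,MM25,MM26} is used.

\subsection{Outline of the proof}
Let $f(u)=|u|^{\frac43}u$. Seen from far away, a soliton at rest with scale $\lambda$ acts as a
point source of strength $\int f(u)\,dx$, which is a multiple of $\lambda^{3/2}$. A constant source
in uniform motion does not radiate, but a source of varying strength does. The proof makes this
remark quantitative.
\smallbreak

In \S\ref{s:scale}, we compute \emph{the variation of the scales}. Each soliton lies in the tail of
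the other one, which has size $t^{-3}$. Testing the equation against the generator of scaling gives
$\lambda_k''\approx c_kt^{-3}$ in a weak sense, with an explicit $c_k\ne0$. The two-soliton
of~\cite{MM16} is only known up to an error $t^{-2}$. This is enough, because the test function
almost solves the linearized equation.
\smallbreak

In \S\ref{s:disp}, we \emph{detect the radiation by duality}. We take a free wave $z_A$ of energy
norm $\approx A^{5/2}$, supported in $|x|\ge|t|+A$ for $t\le0$. The energy scalar product of $u$ and
$z_A$ tends to $0$ as $t\to+\infty$, and its derivative is $\int f(u)\partial_tz_A\,dx$. The wave
$z_A$ meets the solitons at times of order $A$, when their scales differ from their limits by
about $1/A$. The total variation of the scalar product is therefore of order one, and we show
that it converges to a non-zero multiple of $\Psi$ as $A\to+\infty$. The Cauchy--Schwarz inequality
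then gives~\eqref{past}.
\smallbreak

Several ingredients have earlier sources. The $1/t$ correction to the scales appears
in~\cite{MM18}, where it is built into the approximate solution. Projecting on the generator of
scaling is the usual way to find such laws in dimension five; see~\cite{Je,JM}. The use of small
solutions outside a cone follows~\cite{DKM,MM18}. Testing against superpositions of plane waves is
a dual form of the classical description of radiation by the Radon transform~\cite{LP,Fr};
see~\cite{CL} for its use in the energy critical problem.

\subsection{Notation}
We write $\Box=\partial_t^2-\Delta$, $\jb x=(1+|x|^2)^{1/2}$ and
$\|w(t)\|_\cE=\|\nabla_{t,x}w(t)\|_{L^2}$. A \emph{free wave} is a finite energy solution of
$\Box w=0$. For $\Omega\subset\R\times\R^5$, set
\[
\|w\|_{S(\Omega)}=\|\mathbf 1_\Omega w\|_{L^{7/3}_tL^{14/3}_x},\qquad\text{so that}\qquad
\|\mathbf 1_\Omega f(w)\|_{L^1_tL^2_x}=\|w\|_{S(\Omega)}^{7/3}.
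\]
For an interval $I$, $S(I)$ means $S(I\times\R^5)$. Implicit constants may depend on the solitons
and on fixed test functions, but not on $t$, $T$ or $A$.

For $p=(\lambda,y)\in(0,\infty)\times\R^5$, let $Q_p(\xi)=\lambda^{-3/2}W((\xi-y)/\lambda)$.
Locally uniformly in $p$,
\begin{equation}\label{decay}
|\partial_p^\alpha\partial_\xi^\beta Q_p(\xi)|\lesssim\jb\xi^{-3-|\beta|}.
\end{equation}
The \emph{rest frame} of the $k$-th soliton is given by
\[
\tau_k=\gamma_k(t-\bl_k\cdot x),\qquad \xi_k=M_{\bl_k}(x-\bl_kt),\qquad
\gamma_k=(1-|\bl_k|^2)^{-\frac12}.
\]
This change of variables preserves $\Box$, the Lebesgue measure and $t^2-|x|^2$. We have
$t=\gamma_k(\tau_k+\bl_k\cdot\xi_k)$ and $W_k^\infty=\epsilon_kQ_{p_k^\infty}(\xi_k)$, where
$p_k^\infty=(\lambda_k^\infty,M_{\bl_k}\mathbf y_k^\infty)$. We use the regions
\[
\Gamma=\{|x|<t\},\qquad\Gamma_T=\Gamma\cap\{T\le t<2T\},\qquad
\Sigma_A=\{|x|\ge\max(t,A-t)\}.
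\]
Note that $\Gamma=\{|\xi_k|<\tau_k\}$ and that $t\approx\tau_k$ on $\Gamma$.

Since $\bl_1\ne\bl_2$, we have $\max_k|\xi_k|\gtrsim t$. Hence, if $t>0$ and
$|a_k|\lesssim\jb{\xi_k}^{-3}$, then
\begin{equation}\label{inter}
|f(a_1+a_2)-f(a_1)-f(a_2)|\lesssim|a_1|^{\frac43}|a_2|+|a_1||a_2|^{\frac43}
\lesssim t^{-3}\sum_k\jb{\xi_k}^{-4}.
\end{equation}

\section{Preliminaries}
\subsection{The Cauchy problem outside a cone}\label{s:cauchy}
A solution on $I$ is a function $u$ which satisfies~\eqref{wave}, with
$(u,\partial_tu)\in C(I,\dot H^1\times L^2)$ and $u\in S(J)$ for all compact $J\subset I$.
For $t_0\in I$, the Strichartz estimate~\cite{GV} reads
\begin{equation}\label{str}
\sup_{t\in I}\|w(t)\|_\cE+\|w\|_{S(I)}\lesssim\|w(t_0)\|_\cE+\|\Box w\|_{L^1(I,L^2)}.
\end{equation}
It has the following standard consequences (see~\cite{KM,DKM}). Small data give global solutions,
which converge in energy norm to a free wave as $t\to-\infty$. Two functions with the regularity of
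a solution, which have the same data at $t_0$ for $|x|>R$ and satisfy~\eqref{wave} for
$|x|>R+|t-t_0|$, are equal in that region.

Let $u$ be a solution on $[T_0,+\infty)$. Let $t_0\ge T_0$ and $R>0$ be such that
$\delta=\|\nabla_{t,x}u(t_0)\|_{L^2(|x|>R)}$ is small. The restriction of the data to $|x|>R$ has an
extension to $\R^5$ of norm $O(\delta)$, uniformly in $R$ by scaling. This gives a global solution
$v$ such that
\begin{equation}\label{ext}
\sup_{t\in\R}\|v(t)\|_\cE+\|v\|_{S(\R)}\lesssim\delta,\qquad
v=u\quad\text{for }|x|>R+|t-t_0|,\ t\ge T_0.
\end{equation}
Fix such a solution $v^0$ for $t_0=T_0$ and a large $R$, and let $A_0=R+T_0$. We extend $u$ by
setting
\[
u=v^0\quad\text{for }t<T_0,\ t+|x|>A_0.
\]
By uniqueness, any $v$ as in~\eqref{ext} agrees with this extension for $|x|>R+|t-t_0|$, wherever
the extension is defined.

\subsection{Lorentz transformations}
Our Lorentz transformations are linear and preserve the direction of time. The next lemma is a
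variant of an estimate of Kenig and Merle~\cite[\S2]{KM}. It only serves to treat non-collinear
speeds.

\begin{lemma}\label{le:lor}
Let $\cL$ be a Lorentz transformation. Assume that $(w,\partial_tw)\in C(\R,\dot H^1\times L^2)$ and
$F=\Box w\in L^1(\R,L^2)$. Then $w\circ\cL$ is also continuous in time in the energy space, and
\[
\sup_{t\in\R}\|(w\circ\cL)(t)\|_\cE+\|w\circ\cL\|_{S(\R)}
\lesssim_\cL\|w(0)\|_\cE+\|F\|_{L^1L^2}.
\]
If $\|w(t)\|_\cE\to0$ as $t\to+\infty$, then the same is true of $w\circ\cL$.
\end{lemma}
\begin{proof}
If $w$ is a free wave, then $w\circ\cL$ is a free wave of comparable energy, because energy and
momentum form a causal vector on which $\cL$ acts linearly. The estimate then follows
from~\eqref{str}. In general,
\[
w=w_{\rm L}+\int_\R\mathbf 1_{t<s}\,w_s\,ds,\qquad
w_s(t)=\frac{\sin((s-t)\sqrt{-\Delta})}{\sqrt{-\Delta}}F(s),
\]
where $w_{\rm L}$ is a free wave, equal to zero if $\|w(t)\|_\cE\to0$ as $t\to+\infty$. By density,
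it remains to treat the integral when $F\in C_c^\infty$. Since $w_s$ vanishes at $t=s$, we have
$\nabla_{t,x}(\mathbf 1_{t<s}w_s)=\mathbf 1_{t<s}\nabla_{t,x}w_s$. The estimate thus follows from
the case of free waves and Minkowski's inequality. Moreover, the integral is smooth and supported in
a backward light cone, so its composition with $\cL$ vanishes for large $t$.
\end{proof}

\subsection{A family of free waves}\label{s:free}
Fix $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$ and $\psi\not\equiv0$. Define the smooth free wave
\[
z(t,x)=\fint_{\mathbb S^4}\psi'''(t-x\cdot\omega)\,d\omega
=\frac34\int_{-1}^1\psi'''(t-r\nu)(1-\nu^2)\,d\nu,\qquad r=|x|.
\]
Integration by parts gives
\[
z=\frac{3}{2r^2}\big(\psi'(t+r)+\psi'(t-r)\big)-\frac3{2r^3}\big(\psi(t+r)-\psi(t-r)\big).
\]
Thus $z$ is supported where $t+r$ or $t-r$ belongs to $[1,2]$, and each derivative of $z$ is
$O(\jb t^{-2})$. For $A\ge1$, set
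\[
z_A(t,x)=Az\Big(\frac tA,\frac xA\Big),\qquad
\varphi_A(t,x)=\partial_tz_A(t,x)=\fint_{\mathbb S^4}\psi^{(4)}\Big(\frac{t-x\cdot\omega}A\Big)d\omega.
\]
Then
\begin{gather}
\operatorname{supp}z_A\subset\{t+|x|\ge A\}\subset\Sigma_A\cup\big(\Gamma\cap\{t>A/2\}\big),
\label{supp}\\
\|z_A(t)\|_\cE=A^{\frac52}\|z(0)\|_\cE,\qquad|\varphi_A|\lesssim\jb{t/A}^{-2},\qquad
|\nabla_{t,x}\varphi_A|\lesssim|t|^{-1}.\label{zA}
\end{gather}

We also recall the equipartition of energy~\cite{Br}. For any free waves $w_1$ and $w_2$,
\begin{equation}\label{equi}
\lim_{t\to-\infty}\int\big(\nabla w_1\cdot\nabla w_2-\partial_tw_1\,\partial_tw_2\big)\,dx=0.
\end{equation}
Indeed, by Plancherel's theorem this integral is a sum of terms
$\int e^{\pm2it|\eta|}H(\eta)\,d\eta$ with $H\in L^1$, and the Riemann--Lebesgue lemma applies.

\section{The two-soliton solution}\label{s:two}
Here is the result that we take from~\cite{MM16}.

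\begin{theorem}[Martel and Merle~\cite{MM16}]\label{th:MM}
Assume that $\bl_1\ne\bl_2$ are both multiples of the first basis vector $\mathbf e_1$. There exist
$T_0>0$, a solution $u$ on $[T_0,+\infty)$ and Lipschitz functions
$P_k:[T_0,+\infty)\to(0,\infty)\times\R^5$ such that, with $U_k=\epsilon_kQ_{P_k(t)}(\xi_k)$,
\begin{gather*}
|P_k(t)-p_k^\infty|\lesssim t^{-1},\qquad|P_k'(t)|\lesssim t^{-2},\\
\Big\|u(t)-\sum_kU_k(t)\Big\|_{\dot H^1}
+\Big\|\partial_tu(t)+\sum_k\bl_k\cdot\nabla U_k(t)\Big\|_{L^2}\lesssim t^{-2}.
\end{gather*}
\end{theorem}

This is case (B) of Theorem~1 in~\cite{MM16}, with the estimates by which it is proved: see (4.9)
and Lemma~3.1 there, or the summary in \S1.3 there. In the notation of that paper,
$P_k=(\lambda_k,M_{\bl_k}\mathbf y_k)$. The estimates are stated uniformly for a sequence of
solutions on intervals $[T_0,S_n]$ with $S_n\to+\infty$, and $u$ is the limit of a subsequence. They
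pass to the limit, since by Ascoli's theorem the parameters converge locally uniformly along a
further subsequence.

We now put this information in a form which does not depend on the frame.

\begin{proposition}\label{pr:two}
For any two solitons with $\bl_1\ne\bl_2$, there is a solution $u$ on some interval $[T_0,+\infty)$
which satisfies~\eqref{future} and the following estimates.
\begin{enumerate}[label=\emph{(\roman*)}]
\item \emph{Outside the light cone.} For large $A$,
\begin{equation}\label{out}
\|u\|_{S(\Sigma_A)}\lesssim A^{-\frac32}.
\end{equation}
\item \emph{Inside the light cone.} There are smooth functions
$p_k(\tau)=(\lambda_k(\tau),y_k(\tau))$, defined for large $\tau$, such that
\begin{equation}\label{par}
|p_k(\tau)-p_k^\infty|\lesssim\tau^{-1},\qquad|p_k'(\tau)|+|p_k''(\tau)|\lesssim\tau^{-2},
\end{equation}
and such that $W_k=\epsilon_kQ_{p_k(\tau_k)}(\xi_k)$ and $h=u-W_1-W_2$ satisfy, for large $T$,
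\begin{equation}\label{in}
\|h\|_{L^{10/3}(\Gamma_T)}\lesssim T^{\frac3{10}-2}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Collinear speeds.} Let $u$ be given by Theorem~\ref{th:MM}. We replace $P_k$ by its
convolution with a fixed mollifier. This changes $P_k$ by $O(t^{-2})$, so the estimates of the
theorem persist, and now $|P_k''|\lesssim t^{-2}$ as well. Let $U=U_1+U_2$. By~\eqref{decay} and
$\jb\xi^{-3}\in L^2(\R^5)$, we obtain
\begin{equation}\label{uU}
\|(u-U)(t)\|_\cE\lesssim t^{-2},
\end{equation}
and \eqref{future} follows.

Set $p_k(\tau)=P_k(\gamma_k\tau)$. On $\Gamma$, we have $\gamma_k\tau_k\approx t$ and
$|t-\gamma_k\tau_k|\lesssim|\xi_k|$. Hence $|U_k-W_k|\lesssim t^{-2}\jb{\xi_k}^{-2}$ there. Since
$\jb\xi^{-2}\in L^{10/3}(\R^5)$, estimate~\eqref{in} follows from~\eqref{uU} and the Sobolev
inequality.

Fix $\bar\ell$ with $\max_k|\bl_k|<\bar\ell<1$. By~\eqref{uU} and~\eqref{decay},
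$\|\nabla_{t,x}u(A/2)\|_{L^2(|x|>\bar\ell A/2)}\lesssim A^{-3/2}$. The region
$|x|>\bar\ell A/2+|t-A/2|$ contains $\Sigma_A$. So \eqref{ext} gives a global solution $v_A$ with
\begin{equation}\label{vA}
\sup_{t\in\R}\|v_A(t)\|_\cE+\|v_A\|_{S(\R)}\lesssim A^{-\frac32},\qquad v_A=u\quad\text{on }\Sigma_A.
\end{equation}
This proves~\eqref{out}.
\smallbreak

\textbf{General speeds.} As in~\cite[\S5]{MM16}, we change frames. In a suitably rotated rest frame
of the first soliton, both speeds are multiples of $\mathbf e_1$. It is therefore enough to show
that, for $u$ as above and any Lorentz transformation $\cL$, the function $u\circ\cL$ has the
required properties with respect to the solitons $W_k^\infty\circ\cL$.

Define $u$ on the whole of $\{t\le T_0\}$ by solving the linear equation $\Box u=f(v^0)$ from
$t=T_0$. By finite speed of propagation, this agrees with the extension of \S\ref{s:cauchy}. Thus
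\eqref{wave} holds outside the backward cone $t+|x|\le A_0$. Let $\rho(t)$ be smooth, equal to $0$
for $t\le T_0$ and to $1$ for $t\ge T_0+1$, and let $g=u-\rho U$. For large $t$, we have
$\|\Box U-f(U)\|_{L^2}\lesssim t^{-2}$ by~\eqref{inter} and the bounds on $P_k'$ and $P_k''$. Hence
\[
\|\Box g\|_{L^2}\lesssim t^{-2}+\|U\|_{L^{20/3}}^{4/3}\|g\|_{L^{10/3}}+\|g\|_{L^{14/3}}^{7/3}
\lesssim t^{-2}+\|g\|_{L^{14/3}}^{7/3}.
\]
By~\eqref{str}, \eqref{uU} and a continuity argument, $\|g\|_{S([t,t+1])}\lesssim t^{-2}$.
It follows that $\Box g\in L^1(\R,L^2)$. Lemma~\ref{le:lor} shows that $g\circ\cL$ belongs to
$S(\R)$, is continuous in the energy space and tends to $0$ there as $t\to+\infty$.

Next, $\rho U_k$, $W_k^\infty$ and their first derivatives are $O(\jb{\xi_k}^{-3})$. On each time
slice of the new frame, $\xi_k$ is an affine coordinate with a fixed Jacobian. For fixed $\xi_k$,
the old time tends to $+\infty$ with the new one. By dominated convergence,
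$\|((\rho U_k-W_k^\infty)\circ\cL)(t)\|_\cE\to0$ as $t\to+\infty$.

Therefore $u\circ\cL$ satisfies~\eqref{future}, has the regularity of a solution on $\R$, and
satisfies~\eqref{wave} outside a backward light cone. It is thus a solution for large times. By
uniqueness, it coincides with its own extension in the sense of \S\ref{s:cauchy}.

The set $\Sigma_A$ is the complement of the union of $\Gamma$ and of the open backward cone with
vertex $(A,0)$. Hence $\cL(\Sigma_{KA})\subset\Sigma_A$ for a constant $K$ depending only on $\cL$,
and \eqref{out} for $u\circ\cL$ follows from~\eqref{vA} and Lemma~\ref{le:lor}. Finally, $\cL$
preserves $\Gamma$ and the Lebesgue measure, and the two time variables are comparable on $\Gamma$.
The change of frame leaves $\tau_k$ unchanged and acts on $\xi_k$ by an orthogonal map. So
\eqref{par} and~\eqref{in} are preserved, once the same map is applied to $y_k$.
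\end{proof}

From now on, $u$ is the solution given by Proposition~\ref{pr:two}. For $1\le a<\frac{10}3$ and
$b\ge0$, estimate~\eqref{in} and H\"older's inequality give
\[
\iint_{\Gamma_T}|h|^a\jb{\xi_k}^{-b}\lesssim
T^{1-2a}\,\big\|\jb\xi^{-b}\big\|_{L^{\frac{10}{10-3a}}(|\xi|\lesssim T)}.
\]
We will use the following cases:
\begin{gather}
\iint_{\Gamma_T}|h|\jb{\xi_k}^{-3}\lesssim T^{-\frac12},\qquad
\iint_{\Gamma_T}\Big(h^2\jb{\xi_k}^{-4}+|h|^{\frac73}\jb{\xi_k}^{-3}\Big)\lesssim T^{-3},
\label{H1}\\
\iint_{\Gamma_T}\Big(|h|\jb{\xi_k}^{-4}+|h|^{\frac73}\Big)\lesssim T^{-1}.\label{H2}
\end{gather}

\section{Variation of the scales}\label{s:scale}
Let $q=\int W^{7/3}$ and $m=\|\frac32W+x\cdot\nabla W\|_{L^2}^2$, which is finite in dimension five.
For every $p=(\lambda,y)$,
\begin{equation}\label{ids}
\int f(Q_p)\,d\xi=q\lambda^{\frac32},\qquad\int(\partial_\lambda Q_p)^2\,d\xi=m,\qquad
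\int\partial_\lambda Q_p\,\nabla_yQ_p\,d\xi=0,
\end{equation}
by scaling and parity. In the rest frame of the $k$-th soliton, the difference between its strength
and the limiting strength is
\[
\mu_k(\tau)=\int\big(f(W_k)-f(W_k^\infty)\big)(\tau,\xi)\,d\xi
=\epsilon_kq\Big(\lambda_k(\tau)^{\frac32}-(\lambda_k^\infty)^{\frac32}\Big).
\]
The next lemma says that $\mu_k''$ behaves, in a weak sense, like an explicit multiple of
$\tau^{-3}$.

\begin{lemma}\label{le:scale}
Let $\{j,k\}=\{1,2\}$, $\theta\in C_c^\infty((0,\infty))$ and
$\kappa=\frac94\,15^{3/2}q^2/m$. As $T\to+\infty$,
\[
\int\mu_k(\tau)\,\theta''\Big(\frac\tau T\Big)d\tau
=\frac{\kappa}{d^3}\,\epsilon_j\lambda_k^\infty(\lambda_j^\infty)^{\frac32}
\int\frac{\theta(s)}{s^3}\,ds+O(T^{-\frac12}).
\]
\end{lemma}
\begin{proof}
Changing $u$ into $-u$ if necessary, we assume $\epsilon_k=1$. We work in the coordinates
$(\tau,\xi)=(\tau_k,\xi_k)$ and write
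\[
\lambda=\lambda_k(\tau),\qquad Q=W_k=Q_{p_k(\tau)},\qquad Z=(\partial_\lambda Q_p)|_{p=p_k(\tau)},
\qquad B=W_j^\infty.
\]
Differentiating $-\Delta Q_p=f(Q_p)$ in $\lambda$ gives $-\Delta Z=f'(Q)Z$. By~\eqref{decay}
and~\eqref{par},
\begin{equation}\label{dtau}
|\partial_\tau Q|+|\partial_\tau Z|+|\partial_\tau^2Z|\lesssim\tau^{-2}\jb\xi^{-3}.
\end{equation}

\textbf{The test function.} On the line $\xi=0$, we have
$\tau_j=\gamma_1\gamma_2(1-\bl_1\cdot\bl_2)\tau$ and $\tau_j^2-|\xi_j|^2=\tau^2$. So
$|\xi_j|=d\,\tau$ on this line, with $d$ as in~\eqref{Psi}, and $|\xi_j|=d\,\tau+O(|\xi|)$ in
general. Choose $\chi\in C_c^\infty(\R^5)$, equal to $1$ near $0$, with support so small that
$|\xi|<\tau$ and $|\xi_j|\ge d\,\tau/2$ on the support of $\theta(\tau)\chi(\xi)$. Set
\[
\zeta=\theta\Big(\frac\tau T\Big)\chi\Big(\frac\xi T\Big),\qquad\Phi=\zeta Z,\qquad
\Omega=\operatorname{supp}\zeta.
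\]
On $\Omega$, we have $|\xi_j|\approx\tau\approx T$. Since $W(x)=15^{3/2}|x|^{-3}+O(|x|^{-5})$ at
infinity, it follows that
\begin{equation}\label{B}
|B|\lesssim T^{-3},\qquad B=b\,\tau^{-3}+O\big(T^{-4}\jb\xi\big),\qquad
b=15^{\frac32}\epsilon_j(\lambda_j^\infty)^{\frac32}d^{-3}.
\end{equation}
Moreover, $|W_j-B|\lesssim T^{-4}$ on $\Omega$, and $\Omega$ is covered by a bounded number of sets
$\Gamma_{T'}$ with $T'\approx T$. Thus $\tilde h=u-Q-B$ satisfies the bound~\eqref{in} on $\Omega$,
and therefore also the bounds~\eqref{H1}.

Using $\Box u=f(u)$, $\Box B=f(B)$ and $-\Delta Q=f(Q)$, we find
\begin{equation}\label{eqh}
\partial_\tau^2Q+(\Box-f'(Q))\tilde h=f'(Q)B+N,
\end{equation}
where $N=f(Q+B+\tilde h)-f(Q)-f'(Q)(B+\tilde h)-f(B)$. We integrate~\eqref{eqh} against $\Phi$.
\smallbreak

\textbf{Error terms.} By Taylor's formula,
$|N|\lesssim Q^{1/3}(B^2+\tilde h^2)+|B|^{7/3}+|\tilde h|^{7/3}$. From~\eqref{B} and~\eqref{H1},
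\[
\iint|N\Phi|\lesssim\iint_\Omega\Big((T^{-6}+\tilde h^2)\jb\xi^{-4}
+(T^{-7}+|\tilde h|^{\frac73})\jb\xi^{-3}\Big)\lesssim T^{-3}.
\]
Next, $\nabla\zeta$ and $\Delta\zeta$ are supported where $|\xi|\approx T$. Using also~\eqref{dtau},
\[
|(\Box-f'(Q))\Phi|=|\partial_\tau^2(\zeta Z)-2\nabla\zeta\cdot\nabla Z-Z\Delta\zeta|
\lesssim T^{-2}\jb\xi^{-3}.
\]
By~\eqref{H1}, we obtain $\iint\tilde h\,(\Box-f'(Q))\Phi=O(T^{-5/2})$.
\smallbreak

\textbf{Main terms.} We integrate by parts in $\tau$. By~\eqref{dtau}, the term in which the
derivative falls on $Z$ is $O(T^{-3})$. Replacing $\chi$ by $1$ also costs $O(T^{-3})$, since
$\int_{|\xi|\gtrsim T}\jb\xi^{-6}\lesssim T^{-1}$. With~\eqref{ids}, this gives
\begin{align*}
\iint\partial_\tau^2Q\,\Phi
&=-\frac mT\int\lambda'\,\theta'\Big(\frac\tau T\Big)d\tau+O(T^{-3})\\
&=\frac m{T^2}\int(\lambda-\lambda_k^\infty)\,\theta''\Big(\frac\tau T\Big)d\tau+O(T^{-3}).
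\end{align*}
On the other hand, $|f'(Q)Z|\lesssim\jb\xi^{-7}$, and $\int f'(Q)Z\,d\xi=\frac32q\lambda^{1/2}$ by
differentiating the first identity in~\eqref{ids}. By~\eqref{B} and~\eqref{par},
\[
\iint f'(Q)B\,\Phi=\frac{3qb(\lambda_k^\infty)^{\frac12}}{2T^2}\int\frac{\theta(s)}{s^3}\,ds+O(T^{-3}).
\]
Inserting these four estimates in~\eqref{eqh}, we find
\[
\int(\lambda-\lambda_k^\infty)\,\theta''\Big(\frac\tau T\Big)d\tau
=\frac{3qb(\lambda_k^\infty)^{\frac12}}{2m}\int\frac{\theta(s)}{s^3}\,ds+O(T^{-\frac12}).
\]
The lemma follows, since
$\mu_k=\frac32q(\lambda_k^\infty)^{1/2}(\lambda-\lambda_k^\infty)+O(\tau^{-2})$.
\end{proof}

\section{Non-zero radiation}\label{s:disp}
Let $A>A_0$ be large. By~\eqref{supp}, $u$ is defined in a neighborhood of the support of $z_A$.
We set
\[
G=f(u)-f(W_1^\infty)-f(W_2^\infty),\qquad J(A)=\iint_{\R\times\R^5}G\,\varphi_A\,dx\,dt.
\]

\subsection{Computation of the source term}
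\begin{lemma}\label{le:J}
For large $A$, the integral $J(A)$ converges absolutely, and
\[
J(A)=c_1\Psi+O(A^{-\frac12}),\qquad c_1=12\kappa\int\frac{\psi(s)}{s^5}\,ds>0.
\]
\end{lemma}
\begin{proof}
We split the integral according to~\eqref{supp}.
\smallbreak

\textbf{Outside the light cone.} On $\Sigma_A$, we have $|x|\ge\max(|t|,A/2)$ and
$|f(W_k^\infty)|\lesssim|x|^{-7}$. Together with~\eqref{out}, this gives
$\|\mathbf 1_{\Sigma_A}G\|_{L^1L^2}\lesssim A^{-7/2}$. By~\eqref{zA},
\[
\iint_{\Sigma_A}|G\varphi_A|\lesssim A^{-\frac72}A^{\frac52}=A^{-1}.
\]

\textbf{Interaction and remainder.} On $\Gamma\cap\{t>A/2\}$, write
\[
G=G_0+G_1+G_2,\qquad G_0=f(u)-f(W_1)-f(W_2),\qquad G_k=f(W_k)-f(W_k^\infty).
\]
By~\eqref{inter},
\[
|G_0|\lesssim\sum_k(t^{-3}+|h|)\jb{\xi_k}^{-4}+|h|^{\frac73}.
\]
Hence $\iint_{\Gamma_T}|G_0|\lesssim T^{-1}$ by~\eqref{H2}. Summing over $T=2^{n-1}A$, $n\ge0$, we
obtain $\iint_\Gamma|G_0\varphi_A|\lesssim A^{-1}$.
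\smallbreak

\textbf{Contribution of each soliton.} Fix $k\in\{1,2\}$ and use the coordinates
$(\tau,\xi)=(\tau_k,\xi_k)$. The function $\varphi_A$ vanishes on $\Gamma=\{|\xi|<\tau\}$ unless
$\tau\gtrsim A$. By~\eqref{par} and~\eqref{zA}, we have on $\Gamma$
\[
|G_k|\lesssim\tau^{-1}\jb\xi^{-7},\qquad
|\varphi_A(\tau,\xi)-\varphi_A(\tau,0)|\lesssim\tau^{-1}|\xi|,\qquad
|\varphi_A|\lesssim A^2\tau^{-2}.
\]
In particular, $G_k\varphi_A$ is integrable on $\Gamma$. Since $\int\jb\xi^{-6}<\infty$ and
$\int_{|\xi|>\tau}\jb\xi^{-7}\lesssim\tau^{-2}$,
\[
\iint_\Gamma G_k\varphi_A=\int\mu_k(\tau)\varphi_A(\tau,0)\,d\tau+O(A^{-1}).
\]
The point $(\tau,0)$ has coordinates $(t,x)=\gamma_k\tau(1,\bl_k)$. Therefore
$\varphi_A(\tau,0)=\theta_k''(\tau/A)$, where
\[
\theta_k(s)=\fint_{\mathbb S^4}\frac{\psi''(a_k(\omega)s)}{a_k(\omega)^2}\,d\omega,\qquad
a_k(\omega)=\gamma_k(1-\bl_k\cdot\omega)>0.
\]
The function $\theta_k$ belongs to $C_c^\infty((0,\infty))$. The change of variable
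$s\mapsto s/a_k(\omega)$ shows that
\[
\int\frac{\theta_k(s)}{s^3}\,ds=\int\frac{\psi''(s)}{s^3}\,ds=12\int\frac{\psi(s)}{s^5}\,ds,
\]
whatever the speed $\bl_k$. By Lemma~\ref{le:scale}, with $\{j,k\}=\{1,2\}$,
\[
\iint_\Gamma G_k\varphi_A=\frac{c_1}{d^3}\,\epsilon_j\lambda_k^\infty(\lambda_j^\infty)^{\frac32}
+O(A^{-\frac12}).
\]
The sum of the two main terms is $c_1\Psi$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:1}}
Property~\eqref{future} is part of Proposition~\ref{pr:two}. To prove~\eqref{past}, consider
\[
\Pi(t)=\int\nabla_{t,x}(u-W_1^\infty-W_2^\infty)\cdot\nabla_{t,x}z_A\,dx,\qquad t\in\R.
\]
The function $z_A$ is smooth, compactly supported in space, and solves $\Box z_A=0$. Near its
support, $\Box(u-W_1^\infty-W_2^\infty)=G$. Hence $\Pi'(t)=\int G\varphi_A\,dx$.
By~\eqref{future}, $\Pi(t)\to0$ as $t\to+\infty$, and so
\[
\lim_{t\to-\infty}\Pi(t)=-J(A).
\]

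For $t\le0$, the function $z_A(t)$ is supported in $|x|\ge|t|+A$. In this region, the energy of each
soliton tends to $0$ as $t\to-\infty$. Moreover, $u$ is equal there to the small solution $v^0$,
which converges in energy norm to a free wave $v_{\rm L}$. It follows that the conserved quantity
$\int\nabla_{t,x}v_{\rm L}\cdot\nabla_{t,x}z_A\,dx$ is equal to $-J(A)$. By~\eqref{equi},
\[
\lim_{t\to-\infty}\int\nabla u\cdot\nabla z_A\,dx
=\lim_{t\to-\infty}\int\nabla v_{\rm L}\cdot\nabla z_A\,dx=-\frac12J(A).
\]
The Cauchy--Schwarz inequality, \eqref{zA} and Lemma~\ref{le:J} now give, for all large $A$,
\[
\liminf_{t\to-\infty}\|\nabla u(t)\|_{L^2(|x|>|t|+A)}\ge\frac{|J(A)|}{2\|z(0)\|_\cE}\,A^{-\frac52}
\ge\frac{c_1|\Psi|}{4\|z(0)\|_\cE}\,A^{-\frac52}.
\]
In the last step we used that $\Psi\ne0$, which is assumption~\eqref{cond}. This completes the proof
of Theorem~\ref{th:1}. \qed

\begin{remark}
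The construction of~\cite{MM16} also covers $K\ge3$ solitons with distinct collinear speeds. The
proof above then applies with $B=\sum_{j\ne k}W_j^\infty$ in Lemma~\ref{le:scale}, and $\Psi$ is
replaced by the sum of the quantities~\eqref{Psi} over all pairs of solitons. One recovers the
non-vanishing condition given for this case in~\cite{MM18}. When $\Psi=0$, the main terms in
Lemma~\ref{le:J} cancel and, as in~\cite{MM18}, no conclusion is obtained.
\end{remark}

\end{document}
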